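\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ti}{\tilde}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Direct linearization of the SU($N$) anti-self-dual Yang-Mills equation:
completeness and instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A direct linearization scheme is given for the SU($N$) anti-self-dual Yang-Mills (ASDYM) equation.
It is based on one Fredholm integral equation with an arbitrary compactly supported measure,
and extends the SU(2) scheme of Li and Zhang.
We prove that the scheme is complete: it produces every smooth SU($N$) ASDYM field on the Euclidean space
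$\mb R^4$ globally, and every analytic field in the two ultrahyperbolic spaces locally.
For $N\geq3$, the instantons are shown to be exactly the regular multi-solitons with polynomial plane wave factors,
and the charge is half the degree of the Cauchy determinant.
SU(2) instantons have the same finite form after one trivial row and column are added.

\begin{description}
\item[Keywords:] anti-self-dual Yang-Mills equation, direct linearization, instanton, Fredholm determinant
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

The anti-self-dual Yang-Mills (ASDYM) equation belongs both to gauge theory and to the theory of integrable systems,
and each subject has its own family of solutions.
In gauge theory these are the instantons \cite{BPST}, which were classified by
Atiyah, Drinfeld, Hitchin and Manin (ADHM) \cite{ADHM} through the twistor correspondence \cite{Ward,AW,AHS}.
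In integrable systems they are the multi-solitons, which are written in terms of Cauchy matrices
with constant spectral parameters \cite{LQZ,LHHZ}.

Direct linearization (DL) \cite{FA,NQLC} generates solutions from a linear integral equation with a free measure,
and multi-solitons correspond to Dirac measures.
Li and Zhang \cite{LZ} set up such a scheme for the SU(2) ASDYM equation in the Euclidean space $\mb E$
and the ultrahyperbolic spaces $\mb U_1$ and $\mb U_2$.
Their plane wave factors are exponentials, unique solvability is assumed,
and the reductions are carried out for Dirac measures.
They proposed an extension to SU($N$), and suggested that other plane wave factors might lead to instantons.

Several related results have appeared since.
Takasaki \cite{Takasaki} described a multi-component version of the infinite-matrix formalism on the Sato Grassmannian;
see also \cite{LZ-Sato}.
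McLoughlin \cite{McL} expressed the action density of split-signature solitons through their Cauchy determinant,
in analogy with Osborn's formula for instantons \cite{Osborn}.
The closest work is that of Li \cite{Li}, who proved this formula for Darboux transformations
and related them to the ADHM construction.
There an SU($N$) instanton of charge $c$ appears as a subquotient of a GL($N+3c$) Darboux connection,
so the matrix size grows with the charge.
Instantons had earlier been treated by dressing in \cite{BZ}.

In this paper we extend the scheme of \cite{LZ} to SU($N$) and determine which fields it produces.
The main results are the following.
\begin{itemize}
\item Every smooth SU($N$) ASDYM field on $\mb E$, with no decay assumed, comes from the scheme,
and the integral equation is uniquely solvable on all of $\mb E$ (Theorem \ref{Th-4}).
For $N=2$ the integral equations of \cite{LZ} suffice once their plane wave factors are changed.
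Hence they yield all SU(2) instantons.
\item For $N\geq3$, every SU($N$) instanton is itself an $N\times N$ multi-soliton with finitely many
constant simple poles and polynomial plane wave factors.
For $N=2$, size $3$ suffices for all charges.
Conversely, every regular solution of this form is an instanton (Theorem \ref{Th-5}).
\end{itemize}
Along the way we prove Osborn's formula for arbitrary measures (Theorem \ref{Th-2}),
and remove the solvability assumption in $\mb U_1$ and $\mb U_2$ (Theorem \ref{Th-3}).

Some of our tools come from elsewhere.
The kernel is of the integrable type of Its, Izergin, Korepin and Slavnov \cite{IIKS},
which was studied for discrete and planar measures in \cite{Borodin,BGO}.
The description of ASDYM fields by a Riemann-Hilbert problem is due to Ward \cite{Ward}.
Splitting a jump matrix into unipotent factors on nested circles, so as to obtain a Fredholm determinant,
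is an idea of Bertola \cite{Bertola}, whose construction is local in the parameters.
Here it is made global by the factorization theorems of \cite{IK,Suslin},
combined with the reality conditions, and reduced to a finite linear system for instantons.

Section \ref{sec-2} fixes the notation and the gauge conditions.
The unreduced scheme is built in section \ref{sec-3} and reduced to SU($N$) in section \ref{sec-4}.
Section \ref{sec-5} treats completeness and instantons, and section \ref{sec-6} lists what remains open.

\section{Formulation of the ASDYM equation}\label{sec-2}

\subsection{$J$-formulation}

Let $x=(z,\ti z,w,\ti w)\in\mb C^4$, with $\dd s^2=2(\dd z\,\dd\ti z-\dd w\,\dd\ti w)$. We write
\[
(\partial_1,\partial_2)=(\partial_z,\partial_w),\quad
(\ti\partial_1,\ti\partial_2)=(\partial_{\ti w},\partial_{\ti z}),\quad
f_{,a}=\ti\partial_af,\quad L_a=\partial_a-k\ti\partial_a\quad(a=1,2).
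\]
For every $k$ one has
$\Box\doteq\partial_z\partial_{\ti z}-\partial_w\partial_{\ti w}=\ti\partial_2L_1-\ti\partial_1L_2$.
The planes spanned by $L_1,L_2$ (rescaled by $1/k$ near $k=\infty$) are called $\alpha$-planes. The functions
\begin{equation}
\omega_1=\ti w+kz,\qquad \omega_2=\ti z+kw
\end{equation}
are constant on them.
A connection $\dd+A$ is anti-self-dual when its curvature $F$ vanishes on all $\alpha$-planes \cite{MW}.
A solution of Yang's equation \cite{Yang}
\begin{equation}\label{Yang}
\partial_{\ti z}(J^{-1}\partial_zJ)-\partial_{\ti w}(J^{-1}\partial_wJ)=0
\end{equation}
gives the anti-self-dual potential $A_J=J^{-1}(\partial_zJ\,\dd z+\partial_wJ\,\dd w)$.

\subsection{Reality conditions and gauge conditions}

Each space in Table \ref{Tab-1} is the fixed set of a conjugation $x\mapsto\hat x$ of $\mb C^4$,
and its points are called real.
The conjugation takes $\alpha$-planes with parameter $k$ to those with parameter $\hat k$. Thus
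\begin{equation}
f^\sharp(x,k)\doteq f(\hat x,\hat k)^\dagger
\end{equation}
preserves holomorphy and the equations $L_af=0$. The weight $\kappa$ will be used in section \ref{sec-4}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
Space & Reality condition & $\hat k$ & $\kappa(k)$ & Gauge condition\\ \hline
$\mb E$ & $\ti z=\bar z,\ \ti w=-\bar w$ & $-1/\bar k$ & $k$ & $\det J=1,\ J=J^\dagger>0$\\ \hline
$\mb U_1$ & $\ti z=\bar z,\ \ti w=\bar w$ & $1/\bar k$ & $k$ & $\det J=1,\ J=J^\dagger>0$\\ \hline
$\mb U_2$ & $z,\ti z,w,\ti w\in\mb R$ & $\bar k$ & $\ii$ & $\det J=1,\ J^\dagger J=I$\\ \hline
\end{tabular}
\caption{The three spaces and their SU($N$) gauge conditions}\label{Tab-1}
\end{table}

Under these conditions $A_J$ is an SU($N$) connection.
It is traceless, and it preserves the Hermitian metric $J$ in $\mb E$ and $\mb U_1$,
and the standard metric in $\mb U_2$.
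On $\mb E$ the Laplacian is $\Delta=2\Box$, and $-\tr F_{\mu\nu}F^{\mu\nu}\geq0$.
An instanton is a smooth SU($N$) ASDYM field on $\mb E$ whose charge
\begin{equation}\label{charge}
c=-\frac1{16\pi^2}\int_{\mb E}\tr F_{\mu\nu}F^{\mu\nu}\,\dd^4x
\end{equation}
is finite.

\section{Direct linearization scheme of the unreduced ASDYM}\label{sec-3}

\subsection{Linear integral equation}

Let $\mu$ be a finite complex measure on a compact set $D$,
and let $U\subset\mb C\setminus\{0\}$ be an open neighbourhood of $D$, possibly disconnected.
The plane wave factors are a row $N$-vector $\rho(x,k)$ and a column $N$-vector $\sigma(x,k)$,
holomorphic on $X\times U$ for a domain $X\subset\mb C^4$, such that
\begin{equation}\label{PWF}
L_a\rho=0,\qquad L_a\sigma=0,\qquad \rho(k)\sigma(k)=0 .
\end{equation}
We usually omit $x$, and a prime denotes $\partial_k$ at fixed $x$. The integral equation is
\begin{equation}\label{int-eq}
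u(k)-\int_D\Omega(k,l)\,u(l)\,\dd\mu(l)=\rho(k),\qquad
\Omega(k,l)\doteq\frac{\rho(k)\sigma(l)}{k-l},
\end{equation}
for a row vector $u$. By \eqref{PWF}, the scalar kernel $\Omega$ is holomorphic on $U\times U$.
From $u$ we define
\begin{equation}\label{PhiJQ}
\Phi(k)=I+\int_D\frac{\sigma(l)u(l)}{k-l}\,\dd\mu(l)\quad(k\notin D),\qquad
J=\Phi(0),\qquad Q=\int_D\sigma u\,\dd\mu .
\end{equation}

\begin{remark}\label{rem-1}
Let $N=2$ and let $D$ be a disjoint union $D_1\cup D_2$. Take
\begin{equation}\label{LZ-form}
\rho=(\rho_1,0),\ \ \sigma=(0,\sigma_1)^T\ \text{ near }D_1,\qquad
\rho=(0,\rho_2),\ \ \sigma=(\sigma_2,0)^T\ \text{ near }D_2 .
\end{equation}
Eliminating the values of $u$ on $D_2$, or on $D_1$, gives the central components
of the two integral equations of \cite{LZ}.
In that paper $\rho_i,\sigma_i$ are multiples of $\exp(\pm(k^n\omega_1+k^m\omega_2))$.
\end{remark}

\subsection{Operators and the Fredholm determinant}

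Let $\Omega$ also denote the integral operator in \eqref{int-eq}, acting on $\mathcal H=L^2(D,|\mu|)$.
Cauchy's formula $\Omega(k,l)=\frac1{2\pi\ii}\oint\frac{\Omega(y,l)}{y-k}\,\dd y$,
over a cycle around $D$ in $U$, writes it as an integral of rank-one operators.
Hence $\Omega$ is of trace class, it is holomorphic in $x$, and its trace is the integral of the kernel over the diagonal.
The same holds for any holomorphic kernel. We put
\begin{equation}
M=1-\Omega,\qquad \tau(x)=\det M,\qquad W=M^{-1}\ \text{ where }\tau\neq0 .
\end{equation}
If $\tau\ne0$ and $g$ is holomorphic on $U$, then $f-\Omega f=g$ has exactly one solution on $U$.
It is holomorphic, since the equation itself extends $Wg$ from $D$ to $U$.
In the rest of this section we work where $\tau\neq0$.

Let $\Lambda$ be multiplication by the spectral variable, and let $R=R(k)=(k-\Lambda)^{-1}$ for $k\notin D$.
Define $r:\mb C^N\to\mathcal H$ and $s:\mathcal H\to\mb C^N$ by $rb=\rho b$ and $sf=\int\sigma f\,\dd\mu$.
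Then $\Phi=I+sRWr$ and $Q=sWr$, and the form of the kernel gives
\begin{equation}\label{Syl}
M\Lambda-\Lambda M=rs,\qquad MR-RM=R\,rs\,R .
\end{equation}

\begin{proposition}\label{prop-1}
We have $\Phi^{-1}=I-sWRr$ and $\det\Phi=1$.
\end{proposition}

\begin{proof}
From \eqref{Syl}, $RWrsWR=R(\Lambda W-W\Lambda)R=RW-WR$. Hence $(I+sRWr)(I-sWRr)=I$.
Also $Wrs=\Lambda-W\Lambda M$, so that
\[
\det\Phi=\det(1+RWrs)=\det(RWR^{-1}M)=\det W\det M=1 .\qedhere
\]
\end{proof}

Let the column vector $v$ solve the transposed equation
\begin{equation}\label{v-eq}
v(l)-\int_Dv(k)\,\Omega(k,l)\,\dd\mu(k)=\sigma(l).
\end{equation}
Then $sWf=\int vf\,\dd\mu$, and in particular $Q=\int v\rho\,\dd\mu$.
Let $\Gamma(k,l)$ be the kernel of $W\Omega$, that is,
$\Gamma(\cdot,l)-\Omega\Gamma(\cdot,l)=\Omega(\cdot,l)$ on $U$.

\begin{proposition}\label{prop-2}
For $k,l\in U$,
\begin{equation}\label{evo}
L_au=-uQ_{,a},\qquad L_av=Q_{,a}v,\qquad (k-l)\Gamma(k,l)=u(k)v(l).
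\end{equation}
\end{proposition}

\begin{proof}
By \eqref{PWF},
\[
(\partial_a-k\ti\partial_a)\Omega(k,l)=-\rho(k)\sigma_{,a}(l),\qquad
(\partial_a-l\ti\partial_a)\Omega(k,l)=\rho_{,a}(k)\sigma(l).
\]
Apply $\partial_a-k\ti\partial_a$ to \eqref{int-eq}, and use
$(\partial_a-k\ti\partial_a)u(l)=(L_au)(l)-(k-l)u_{,a}(l)$. This gives
\[
L_au-\Omega L_au=-\rho\int(\sigma_{,a}u+\sigma u_{,a})\,\dd\mu=-\rho\,Q_{,a},
\]
and uniqueness yields the first relation.
Applying $\partial_a-l\ti\partial_a$ to \eqref{v-eq} shows likewise that $L_av$ solves \eqref{v-eq}
with right-hand side $Q_{,a}\sigma$, which is the second relation.
For the third, fix $l$ and put $f(k)=(k-l)\Gamma(k,l)$.
Multiplying the equation for $\Gamma$ by $k-l=(k-y)+(y-l)$, where $y$ is the integration variable, we find
\[
f-\Omega f=\rho\,\big(\sigma(l)+sW\Omega(\cdot,l)\big)=\rho\,v(l).
\]
Hence $f=u\,v(l)$.
\end{proof}

\subsection{Unreduced ASDYM equation and its action density}

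\begin{theorem}\label{Th-1}
The functions \eqref{PhiJQ} satisfy
\begin{equation}\label{Lax}
L_a\Phi=\Phi\,J^{-1}\partial_aJ,\qquad J^{-1}\partial_aJ=-Q_{,a}.
\end{equation}
In particular, $J$ is an $\mathrm{SL}(N,\mb C)$-valued solution of \eqref{Yang}.
\end{theorem}

\begin{proof}
By \eqref{PWF} and \eqref{evo},
$(\partial_a-k\ti\partial_a)(\sigma u)(l)=-(\sigma u)(l)\,Q_{,a}-(k-l)(\sigma u)_{,a}(l)$.
Therefore $L_a\Phi=-(\Phi-I)Q_{,a}-Q_{,a}=-\Phi Q_{,a}$, and setting $k=0$ gives \eqref{Lax}.
Equation \eqref{Yang} now reads $Q_{,12}=Q_{,21}$, and $\det J=1$ by Proposition \ref{prop-1}.
\end{proof}

For ADHM instantons and for the finite determinants of dressing and Darboux transformations,
the next formula is found in \cite{Osborn,McL,Li}.

\begin{theorem}\label{Th-2}
For any measure and any plane wave factors, the curvature of $A_J$ satisfies
\begin{equation}\label{Osb}
\tr F_{\mu\nu}F^{\mu\nu}=4\,\Box^2\log\tau .
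\end{equation}
\end{theorem}

\begin{proof}
By \eqref{Lax}, the nonzero components are $F_{z\ti w}=Q_{,11}$, $F_{w\ti z}=Q_{,22}$ and
$F_{z\ti z}=F_{w\ti w}=Q_{,12}$. So we have to prove
\begin{equation}\label{Osb-2}
\Box^2\log\tau=\tr(Q_{,11}Q_{,22}-Q_{,12}^2).
\end{equation}
Replace $\mu$ by $t\mu$, keeping $\Omega$ and $s$ for the original operators.
Then $W=(1-t\Omega)^{-1}$ and $Q=t\,sWr$.
Since $\Gamma(k,k)=u'(k)v(k)$ by \eqref{evo},
\begin{equation}\label{t-der}
\partial_t\log\tau=-\tr(W\Omega)=-\int u'v\,\dd\mu,\qquad
\partial_tQ=sW^2r=\int Z\,\dd\mu,\qquad Z\doteq vu .
\end{equation}
Differentiating \eqref{evo} in $k$ gives $L_au'=u_{,a}-u'Q_{,a}$. Hence $L_a(u'v)=u_{,a}v$, and
\[
\Box(u'v)=u_{,1}v_{,2}-u_{,2}v_{,1}.
\]
Next, $L_bu_{,a}=-u_{,a}Q_{,b}-uQ_{,ab}$ and $L_bv_{,a}=Q_{,b}v_{,a}+Q_{,ab}v$. They give
\[
L_b\Box(u'v)=\tr(Q_{,2b}Z_{,1}-Q_{,1b}Z_{,2}).
\]
When we form $\ti\partial_2L_1-\ti\partial_1L_2$ once more, the third derivatives of $Q$ cancel:
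\[
\Box^2(u'v)=-\tr(Q_{,11}Z_{,22}+Q_{,22}Z_{,11}-2Q_{,12}Z_{,12}).
\]
By \eqref{t-der}, the two sides of \eqref{Osb-2} have the same $t$-derivative. Both vanish at $t=0$.
For fixed $x$, the set of $t\in\mb C$ with $\tau\neq0$ is connected and contains $0$ and $1$,
so \eqref{Osb-2} holds at $t=1$.
\end{proof}

\section{Reduction to the SU($N$) ASDYM equation}\label{sec-4}

Fix one of the spaces in Table \ref{Tab-1}.
We call the data \emph{real} if $X$, $U$ and $D$ are invariant under the conjugations and
\begin{equation}\label{real}
\sigma=\rho^\sharp,\qquad \dd\mu(l)=\kappa(l)\,\dd\nu(l),\qquad
\overline{\int f(l)\,\dd\nu(l)}=\int\overline{f(\hat l)}\,\dd\nu(l)\quad\text{for all continuous }f.
\end{equation}
Arbitrary data on a set $U_+$ with $U_+\cap\hat U_+=\emptyset$ extend by reflection to real data on $U_+\cup\hat U_+$.

For real data, $\langle f,g\rangle=\int\overline{f(\hat l)}\,g(l)\,\dd\nu(l)$
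is a nondegenerate Hermitian form on $\mathcal H$, in general indefinite.
A star denotes the adjoint with respect to this form and the standard form on $\mb C^N$.

\begin{proposition}\label{prop-3}
For real data and real $x$ we have $M^*=M$ and $s=r^*\kappa(\Lambda)$.
Moreover, $\Lambda^*$ equals $-\Lambda^{-1}$, $\Lambda^{-1}$ and $\Lambda$ in $\mb E$, $\mb U_1$ and $\mb U_2$, respectively.
\end{proposition}

\begin{proof}
With respect to $\nu$, the adjoint of a kernel $K(k,l)$ is $\overline{K(\hat l,\hat k)}$.
The kernel $\rho(k)\sigma(l)\kappa(l)/(k-l)$ of $\Omega$ is unchanged, because in all three spaces
\[
\overline{\rho(\hat l)\sigma(\hat k)}=\rho(k)\sigma(l),\qquad
\overline{\kappa(\hat k)/(\hat l-\hat k)}=\kappa(l)/(k-l).
\]
Further, $r^*f=\int\rho(\hat l)^\dagger f(l)\,\dd\nu(l)=\int\sigma f\,\dd\nu$,
and $\Lambda^*$ is multiplication by the complex conjugate of $\hat l$.
\end{proof}

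Part (ii) below is a vanishing lemma in the spirit of \cite{Zhou}.
For solitons with simple poles and nonvanishing polarization vectors, compare \cite{McL}.

\begin{theorem}\label{Th-3}
Let the data be real.
\begin{itemize}
\item[(i)] At real points with $\tau\neq0$, $J$ is Hermitian in $\mb E$ and $\mb U_1$, and unitary in $\mb U_2$.
In $\mb E$, the gauge condition holds on each connected component of this set that contains a point with $J>0$.
\item[(ii)] In $\mb U_1$ and $\mb U_2$, suppose that $D$ contains no fixed point of $k\mapsto\hat k$.
Then $\tau\neq0$ and the gauge condition holds at every real point of $X$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) In $\mb E$ and $\mb U_1$, $J=I-s\Lambda^{-1}Wr=I-r^*Wr$ is Hermitian.
Its signature is locally constant since $\det J=1$.
In $\mb U_2$, $J=I-\ii r^*\Lambda^{-1}Wr$, so $J^\dagger=I+sW\Lambda^{-1}r=J^{-1}$ by Proposition \ref{prop-1}.

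(ii) The fixed point $1$ is not in $D$. Take $R=R(1)$.
By Proposition \ref{prop-3}, $r^*R^*=\theta\,sR$, with $\theta=-1$ in $\mb U_1$ and $\theta=-\ii$ in $\mb U_2$.
If $Mf=0$, then \eqref{Syl} gives
\[
0=\langle f,(MR-RM)f\rangle=(r^*R^*f)^\dagger\,sRf=\bar\theta\,|sRf|^2 .
\]
So $sRf=0$, and then $MRf=0$ by \eqref{Syl}.
Thus the finite-dimensional space $\ker M$ is invariant under $R$.
If it is nonzero, it contains an eigenvector $f$ of $R$, which must be supported at a single atom $l_0$ of $\mu$.
Now $sRf=0$ forces $\sigma(l_0)=0$. Hence $\Omega(\cdot,l_0)=0$ and $f=\Omega f=0$, a contradiction.
Therefore $\tau\ne0$.

The same argument applies to $t\mu$ for $0\leq t\leq1$.
In $\mb U_1$ this joins $J$ to $I$ through invertible Hermitian matrices, so $J>0$.
\end{proof}

\section{Completeness and instantons}\label{sec-5}

\subsection{A criterion for solvability}

The following criterion covers contour measures and Dirac measures together.
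Put $m(k)=\int_D\dd\mu(l)/(k-l)$.

\begin{proposition}\label{prop-4}
Let $D$ be nowhere dense, and fix $x$.
Suppose that $\Psi:\mb{CP}^1\setminus D\to\mathrm{GL}(N,\mb C)$ is holomorphic, that $\Psi(\infty)=I$,
and that $(I-m\sigma\rho)\Psi$ extends to a holomorphic invertible matrix on $U$.
Then $\tau(x)\neq0$ and $\Phi=\Psi$.
\end{proposition}

\begin{proof}
Suppose that $Mf=rb$ with $b\in\mb C^N$. Extend $f$ holomorphically to $U$ by this equation, and put
\[
\phi(k)=b+\int_D\frac{\sigma(l)f(l)}{k-l}\,\dd\mu(l).
\]
On $U\setminus D$ we have $f=\rho\phi$, so
\[
(I-m\sigma\rho)\phi=b+\int_D\frac{\sigma(l)f(l)-\sigma(k)f(k)}{k-l}\,\dd\mu(l),
\]
which is holomorphic on $U$.
Hence $\Psi^{-1}\phi$ extends holomorphically to $\mb{CP}^1$, and $\phi=\Psi b$ by Liouville's theorem.
For $b=0$ this gives $f=0$ on the dense set $U\setminus D$, and so on $U$. Thus $\ker M=0$ and $\tau\neq0$.
For general $b$ we take $f=ub$ and obtain $\Phi b=\Psi b$.
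\end{proof}

A matrix $I+f\,e_pe_q^T$ with $p\neq q$ is called elementary, where $e_1,\dots,e_N$ is the standard basis.
We use two factorization theorems.
\begin{itemize}
\item[(F1)] (Ivarsson and Kutzschebauch \cite{IK}) For $N\geq2$, a null-homotopic holomorphic map from a Stein manifold
to $\mathrm{SL}(N,\mb C)$ is a finite product of holomorphic unipotent triangular matrices,
and hence of holomorphic elementary matrices.
\item[(F2)] (Suslin \cite{Suslin}) For $N\geq3$, the group $\mathrm{SL}(N,\mb C[\omega_1,\omega_2,k,k^{-1}])$
is generated by elementary matrices.
\end{itemize}

\subsection{Completeness of the scheme}

\begin{theorem}\label{Th-4}
Let $N\geq2$.
\begin{itemize}
\item[(i)] Every smooth SU($N$) ASDYM field on $\mb E$ is gauge equivalent to $A_J$ for some real data with $X=\mb C^4$.
On all of $\mb E$ we have $\tau\neq0$, and $J$ satisfies the gauge condition.
\item[(ii)] The same holds for a real-analytic SU($N$) ASDYM field in $\mb U_1$ or $\mb U_2$ near any given point,
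with $X$ a small ball about that point.
\end{itemize}
In both cases $D$ is a finite union of disjoint circles and $\dd\mu=-\dd l/(2\pi\ii)$.
For $N=2$ the plane wave factors have the form \eqref{LZ-form}.
\end{theorem}

\begin{proof}
Let $A$ be the su($N$)-valued potential. In (ii) we move the given point to $x=0$.
Let $\mb D\subset\mb{CP}^1$ be the closed unit disc for $\mb E$ and $\mb U_1$,
and the closed upper half-plane, including $\infty$, for $\mb U_2$.

\emph{Step 1: Ward's patching matrix.}
There is an $\mathrm{SL}(N,\mb C)$-valued function $Y_+(x,k)$, holomorphic in $k$ near $\mb D$, with
\begin{equation}\label{Y}
L_aY_+=Y_+A(L_a),\qquad Y_+(0,k)=I .
\end{equation}
In case (i), $(x,k)\mapsto(\omega_1,\omega_2,k)$ identifies $\mb E\times\mb C$ with $\mb C^3$,
and $L_1,L_2,\partial_{\bar k}$ span the $(0,1)$-vectors.
By anti-self-duality, $L_a+A(L_a)$ and $\partial_{\bar k}$ define a holomorphic vector bundle on $\mb C^3$ \cite{AHS}.
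It is trivial, since $\mb C^3$ is Stein and contractible \cite{Grauert}.
Choose a holomorphic frame, divide one column by the determinant (which is holomorphic, as $\tr A=0$),
and multiply on the right by the inverse of the value at $x=0$.
The inverse of this frame is $Y_+$, and it is defined for all $k\in\mb C$.

In case (ii), extend $A$ holomorphically and fix $k_0\notin\mb D$.
For $k$ near $\mb D$ and small $x$, the $\alpha$-plane through $x$ with parameter $k$ meets the
$\alpha$-plane through $0$ with parameter $k_0$ in one point.
Parallel transport from that point to $x$, within the first plane, defines $Y_+^{-1}$.

As $A$ is anti-Hermitian, $Y_-\doteq(Y_+^\sharp)^{-1}$ also satisfies \eqref{Y}, for $k$ near $\hat{\mb D}$.
On an annulus around $\partial\mb D$ we therefore have
\begin{equation}\label{G}
G\doteq Y_+Y_-^{-1}=Y_+Y_+^\sharp,\qquad L_aG=0,\quad G^\sharp=G,\quad\det G=1,\quad G(0,k)=I .
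\end{equation}
In case (i), $G$ is a holomorphic function of $(\omega_1,\omega_2,k)\in\mb C^2\times\mb C^\times$,
so it is defined for all $x\in\mb C^4$.

\emph{Step 2: a real factorization.}
For $0\le t\le1$ put $G_t(x,k)=G(tx,k)$ and $B_t=\frac12(\partial_tG_t)G_t^{-1}$, and solve
\[
\partial_tH_t=B_tH_t,\qquad H_0=I .
\]
Since $B_t^\sharp=\frac12G_t^{-1}\partial_tG_t$, both $G_t$ and $H_tH_t^\sharp$ solve
$\partial_tP=B_tP+PB_t^\sharp$ with $P|_{t=0}=I$. Hence $H\doteq H_1$ satisfies $G=HH^\sharp$.
Also $L_aB_t=0$, $\tr B_t=0$ and $B_t(0,k)=0$, so $L_aH=0$, $\det H=1$ and $H(0,k)=I$.

In case (i), $H$ is holomorphic on the Stein manifold $\mb C^2\times\mb C^\times$.
This manifold retracts to a circle and $\mathrm{SL}(N,\mb C)$ is simply connected,
so $H$ is null-homotopic and (F1) applies.
In case (ii), after shrinking $X$ and the annulus, $H$ takes values in a coordinate ball about $I$,
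and we apply (F1) to the inclusion of this ball in $\mathrm{SL}(N,\mb C)$.
In either case $H=E_1\cdots E_n$, and
\begin{equation}\label{fact}
G=E_1\cdots E_n\,E_n^\sharp\cdots E_1^\sharp,\qquad E_j=I+f_j\,e_{p_j}e_{q_j}^T,\qquad L_af_j=0 .
\end{equation}

\emph{Step 3: the data.}
Choose disjoint nested circles $C_1,\dots,C_n$ in the interior of $\mb D$, close to $\partial\mb D$ on the sphere,
with $C_1$ innermost. Orient them counterclockwise, and give $\hat C_j$ the image orientation.
Near $C_j$ put $\sigma=f_je_{p_j}$ and $\rho=e_{q_j}^T$.
Near $\hat C_j$ put $\sigma=e_{q_j}$ and $\rho=f_j^\sharp e_{p_j}^T$.
Let $\dd\mu=-\dd l/(2\pi\ii)$ on all $2n$ circles.
Then \eqref{PWF} holds. So does \eqref{real}, with $\dd\nu=-\dd(\arg l)/2\pi$ in $\mb E$ and $\mb U_1$,
and $\dd\nu=\dd l/2\pi$ in $\mb U_2$.

Start inside $C_1$ and cross $C_1,\dots,C_n,\hat C_n,\dots,\hat C_1$ in this order.
The function $m$ is the total winding number of the circles, so it drops by $1$ at each crossing.
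The matrices $I+\sigma\rho$ that we meet are the successive factors in \eqref{fact}.
Let $Y=Y_+$ inside $C_1$, and multiply $Y$ on the left by $(I+\sigma\rho)^{-1}$ at each crossing.
In the last region $Y=G^{-1}Y_+=Y_-$, so $Y$ is holomorphic and invertible on $\mb{CP}^1\setminus D$.
As $(\sigma\rho)^2=0$, the product $(I-m\sigma\rho)Y$ has no jump across any circle.
Proposition \ref{prop-4} now gives, at all real points under consideration,
\[
\tau\neq0,\qquad\Phi=Yg^{-1},\qquad g\doteq Y|_{k=\infty}.
\]

\emph{Step 4: the gauge field.}
By \eqref{Y} and \eqref{fact}, $L_a\Phi=\Phi A^g(L_a)$, where $A^g=gAg^{-1}-(\dd g)g^{-1}$.
Comparing with \eqref{Lax} for two values of $k$ gives $A_J=A^g$.
In $\mb E$ and $\mb U_1$ we have $g^{-1}=Y_+^\dagger|_{k=0}$, so
\begin{equation}\label{J-pos}
J=Y_+|_{k=0}\;g^{-1}=(gg^\dagger)^{-1}>0 .
\end{equation}
In $\mb U_2$, $g=(H^{-1}Y_+)|_{k=\infty}$ is unitary because $Y_+Y_+^\sharp=HH^\sharp$,
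and $J$ is unitary by Theorem \ref{Th-3}.
In each case $g$ is an equivalence of SU($N$) connections.
\end{proof}

\subsection{Instantons as multi-solitons}

For a Dirac measure $\mu=\sum_j\mu_j\delta_{k_j}$ with finitely many distinct $k_j$,
the operator $M$ is a Cauchy-type matrix, and
\begin{subequations}\label{soliton}
\begin{gather}
M_{ij}=-\frac{\rho(k_i)\sigma(k_j)}{k_i-k_j}\,\mu_j\quad(i\neq j),\qquad
M_{ii}=1-\mu_i\,\rho'(k_i)\sigma(k_i),\\
J=I-\sum_{i,j}\frac{\mu_i}{k_i}\,\sigma(k_i)\,(M^{-1})_{ij}\,\rho(k_j).
\end{gather}
\end{subequations}
We call \eqref{soliton} a \emph{polynomial multi-soliton} if $\rho$ and $\sigma$ are polynomials in $\omega_1,\omega_2$
with coefficients holomorphic in $k$. Then $\tau=\det M$ is a polynomial in $x$.
We call it \emph{regular} if $\tau\neq0$ and $J=J^\dagger>0$ on all of $\mb E$.
The sufficient condition \eqref{real} for Hermiticity is not imposed here.

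\begin{theorem}\label{Th-5}
\leavevmode
\begin{itemize}
\item[(i)] Every regular polynomial multi-soliton is an instanton of charge $c=\frac12\deg\tau$.
\item[(ii)] For $N\geq3$, every SU($N$) instanton is gauge equivalent to a regular $N\times N$ polynomial multi-soliton.
\item[(iii)] Every SU(2) instanton is gauge equivalent to $A_{J_0}$, where $\mathrm{diag}(J_0,1)$
is a regular $3\times3$ polynomial multi-soliton.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The density is real, so \eqref{Osb} gives $\tr F_{\mu\nu}F^{\mu\nu}=\Delta^2\log|\tau|$.
Let $d=\deg\tau$; the case $d=0$ is trivial.
Let $\tau_d$ be the leading homogeneous part, so that $\lambda^{-d}\tau(\lambda x)\to\tau_d(x)$ as $\lambda\to\infty$.
For polynomials $P\neq0$ of degree at most $d$, the subset of the unit ball where
$|P|\leq\varepsilon\sup|P|$ has volume at most $C_d\,\varepsilon^{1/d}$ \cite{BG}.
Thus the functions $\log|\lambda^{-d}\tau(\lambda x)|$, $\lambda\geq1$, are uniformly integrable on the ball,
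and they converge in $L^1$ to $\log|\tau_d|$.

Let $\varphi$ be a smooth, radial, nonincreasing function supported in the ball and equal to $1$ near $0$.
Integration by parts and $\int\Delta^2\varphi=0$ give
\[
\int\varphi(x/\lambda)\,\Delta^2\log|\tau|\,\dd^4x
=\int\Delta^2\varphi\,\log|\lambda^{-d}\tau(\lambda x)|\,\dd^4x
\longrightarrow\int\Delta^2\varphi\,\log|\tau_d|\,\dd^4x .
\]
Now $\log|\tau_d(x)|=d\log|x|+\log|\tau_d(x/|x|)|$.
The second term contributes nothing, since $\Delta^2\varphi$ is radial with zero integral.
As $\Delta^2\log|x|=-8\pi^2\delta_0$, the limit is $-8\pi^2d$.
By monotone convergence, \eqref{charge} is finite and equals $d/2$.

(ii) We first show that $G$ in \eqref{G} can be chosen polynomial.
The instanton extends to $S^4$ \cite{Uhl}.
Hence the bundle of Step 1 extends to a holomorphic bundle on $\mb{CP}^3\supset\mb C^3$,
together with the trivialization of its determinant and the antiholomorphic isomorphism with its dual
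given by the Hermitian metric \cite{AW,AHS}.
All these objects are algebraic \cite{GAGA}.
Algebraic vector bundles on affine space are trivial (the Quillen-Suslin theorem \cite{Lam}),
so we may choose an algebraic frame in Step 1.
Its determinant is constant and its value at $x=0$ is polynomial in $k$,
so the normalized frame $Y_+^{-1}$ is still algebraic.
The frame $Y_-^{-1}$ is dual to its image under the real structure, and is thus algebraic on the conjugate affine chart.
The transition matrix $G$ therefore lies in $\mathrm{SL}(N,\mb C[\omega_1,\omega_2,k,k^{-1}])$. By (F2),
\[
G=E_1\cdots E_n,\qquad E_j=I+f_j\,e_{p_j}e_{q_j}^T,\qquad f_j\in\mb C[\omega_1,\omega_2,k,k^{-1}].
\]

Next we exchange the poles at $0$ and $\infty$ for simple poles.
Choose $d\geq1$ so that each $f_j$, written in terms of $(x,k)$, contains only powers $k^i$ with $|i|\leq d$.
Fix an integer $K>2nd$, and put
\begin{equation}
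\chi_j(k)=\frac1{1-(k/j)^K},\qquad
\ti E_j=I+\chi_jf_j\,e_{p_j}e_{q_j}^T,\qquad \ti G=\ti E_1\cdots\ti E_n .
\end{equation}
The poles of $\chi_j$ are simple and lie on $|k|=j$.
Let $D$ consist of all $nK$ poles, and give $l\in D$ the mass $-l/K$, which is the residue there.
With $T_j=\ti E_1\cdots\ti E_{j-1}$, define near the poles of $\chi_j$
\begin{equation}
\sigma=f_jT_je_{p_j},\qquad \rho=e_{q_j}^TT_j^{-1}.
\end{equation}
The matrix $T_j$ is holomorphic there and $\det T_j=1$.
So these factors are polynomial in $\omega_1,\omega_2$ and satisfy \eqref{PWF}.

Fix $x\in\mb E$, let $g=Y_-|_{k=\infty}$, and consider
\[
\Psi\doteq\ti G\,Y_-g^{-1}=\ti GG^{-1}\,Y_+g^{-1}.
\]
As $k\to\infty$ we have $\chi_jf_j=O(k^{d-K})$, so $\ti G\to I$.
As $k\to0$ we have $\chi_j-1=O(k^K)$, so $\ti G-G=O(k^{K-nd})$.
Since $G^{-1}=O(k^{-nd})$, it follows that $\ti GG^{-1}\to I$.
Thus $\Psi$ is holomorphic and invertible on $\mb{CP}^1\setminus D$, with $\Psi(\infty)=I$,
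and $\Psi(0)$ is the matrix \eqref{J-pos}.
Near a pole of $\chi_j$ we have $T_j\ti E_j=(I+\chi_j\sigma\rho)T_j$, and hence
\[
(I-m\sigma\rho)\Psi=\big(I+(\chi_j-m)\sigma\rho\big)\,T_j\,\ti E_{j+1}\cdots\ti E_n\,Y_-g^{-1}.
\]
This is holomorphic and invertible, because $\chi_j$ and $m$ have the same residue.
By Proposition \ref{prop-4}, $\tau(x)\neq0$ and the matrix $J$ in \eqref{soliton} equals \eqref{J-pos}.
By Step 4, it is positive definite and represents the given instanton.

(iii) Construct algebraic $2\times2$ frames as in (ii), and apply the rest of that proof to $\mathrm{diag}(Y_\pm,1)$.
\end{proof}

\begin{remark}\label{rem-2}
For charge one, two poles and size $2$ are enough. For $a>0$ take the real data
\[
\rho=(\omega_1,\omega_2),\qquad\sigma=k^{-1}(-\omega_2,\omega_1)^T,\qquad\mu=\tfrac a2(\delta_1-\delta_{-1}).
\]
Then $\Omega(k,l)=-(z\ti z-w\ti w)/l$ has rank one. On $\mb E$ we obtain
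\[
\tau=1+a(|z|^2+|w|^2),\qquad J=I+a\,\eta\eta^\dagger-\frac a\tau\,\xi\xi^\dagger,\qquad
\eta=\binom{\bar z}{\bar w},\quad\xi=\binom{-w}{z}.
\]
The eigenvalues of $J$ are $\tau$ and $1/\tau$.
By Theorem \ref{Th-5}(i), this is the one-instanton of \cite{BPST}.
\end{remark}

\begin{remark}\label{rem-3}
Non-exponential factors are needed for multi-solitons to be instantons.
For the multi-solitons of \cite{LZ}, $\tau$ is a finite sum of exponentials of linear forms, with constant coefficients.
Suppose that $\tau\neq0$ on $\mb E$ and that the field is an instanton.
Let $\tau_0$ be the polynomial provided by Theorem \ref{Th-5}.
By \eqref{Osb}, $h=\log|\tau/\tau_0|$ is biharmonic, so its mean over $|x|<\lambda$ is $O(\lambda^2)$.
The mean of $\max(h,0)$ is $O(\lambda)$, by the $L^1$ bound in the proof of (i).
Hence the mean of $|h|$ is $O(\lambda^2)$, and $h$ is a polynomial by interior estimates.
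The identity $|\tau|^2=|\tau_0|^2e^{2h}$ continues to $\mb C^4$, where its left side is a finite exponential sum.
Growth forces $h$ to be affine, and the independence of exponentials over polynomials forces $\tau_0$ to be constant.
Thus $c=0$ and the field is flat.
\end{remark}

\section{Concluding remarks}\label{sec-6}

We have built a DL scheme for the SU($N$) ASDYM equation on the Fredholm equation \eqref{int-eq}.
Its determinant gives the action density, and has no real zeros in the ultrahyperbolic reductions of Theorem \ref{Th-3}.
Measures on circles produce all smooth fields on $\mb E$.
Dirac measures with polynomial plane wave factors produce all instantons, at a matrix size independent of the charge.

Three questions are left open.
First, Theorems \ref{Th-4} and \ref{Th-5}(ii) rest on trivialization and factorization theorems.
Unlike the larger matrices of \cite{Li}, our plane wave factors are not given by a closed formula in the ADHM data,
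and we have no bound on the number of poles in terms of $c$.
Second, we do not know whether the extra row and column in Theorem \ref{Th-5}(iii) can always be removed.
Our proof needs them because (F2) fails for $N=2$ \cite{Cohn}.
Third, completeness in $\mb U_1$ and $\mb U_2$ is proved only locally and for analytic fields.
Non-analytic fields would require plane wave factors that are not holomorphic.

{\small
\begin{thebibliography}{99}

\bibitem{BPST} A.A. Belavin, A.M. Polyakov, A.S. Schwartz, Yu.S. Tyupkin,
Pseudoparticle solutions of the Yang-Mills equations, Phys. Lett. B, 59 (1975) 85-87.

\bibitem{ADHM} M.F. Atiyah, N.J. Hitchin, V.G. Drinfeld, Yu.I. Manin,
Construction of instantons, Phys. Lett. A, 65 (1978) 185-187.

\bibitem{Ward} R.S. Ward, On self-dual gauge fields, Phys. Lett. A, 61 (1977) 81-82.

\bibitem{AW} M.F. Atiyah, R.S. Ward, Instantons and algebraic geometry, Commun. Math. Phys., 55 (1977) 117-124.

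\bibitem{AHS} M.F. Atiyah, N.J. Hitchin, I.M. Singer,
Self-duality in four-dimensional Riemannian geometry, Proc. R. Soc. Lond. A, 362 (1978) 425-461.

\bibitem{LQZ} S.S. Li, C.Z. Qu, D.J. Zhang,
Solutions to the SU($N$) self-dual Yang-Mills equation, Physica D, 453 (2023) 133828.

\bibitem{LHHZ} S.S. Li, M. Hamanaka, S.C. Huang, D.J. Zhang,
Soliton resonances in four dimensional Wess-Zumino-Witten model, arXiv:2501.08250.

\bibitem{FA} A.S. Fokas, M.J. Ablowitz,
Linearization of the Korteweg-de Vries and Painlev\'e II equations, Phys. Rev. Lett., 47 (1981) 1096-1100.

\bibitem{NQLC} F.W. Nijhoff, G.R.W. Quispel, J. van der Linden, H.W. Capel,
On some linear integral equations generating solutions of nonlinear partial differential equations,
Physica A, 119 (1983) 101-142.

\bibitem{LZ} S.S. Li, D.J. Zhang,
Direct linearization of the SU(2) anti-self-dual Yang-Mills equation in various spaces,
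J. Geom. Phys. (2025), arXiv:2403.06055.

\bibitem{Takasaki} K. Takasaki, Direct linearization, Cauchy matrix and Sato Grassmannian, arXiv:2608.24538.

\bibitem{LZ-Sato} S.S. Li, D.J. Zhang,
Sato-theoretic construction of the anti-self-dual Yang-Mills hierarchy and the Ward conjecture, arXiv:2608.25647.

\bibitem{McL} T. McLoughlin, Classical solitons in anti-self-dual Yang-Mills theory, arXiv:2610.27074.

\bibitem{Osborn} H. Osborn,
Semiclassical functional integrals for self-dual gauge fields, Ann. Phys., 135 (1981) 373-415.

\bibitem{Li} S.S. Li, Darboux transformation for the ASDYM equations: Solitons and instantons, arXiv:2611.30433.

\bibitem{BZ} A.A. Belavin, V.E. Zakharov,
Yang-Mills equations as inverse scattering problem, Phys. Lett. B, 73 (1978) 53-57.

\bibitem{IIKS} A.R. Its, A.G. Izergin, V.E. Korepin, N.A. Slavnov,
Differential equations for quantum correlation functions, Int. J. Mod. Phys. B, 4 (1990) 1003-1037.

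\bibitem{Borodin} A. Borodin,
Riemann-Hilbert problem and the discrete Bessel kernel, Int. Math. Res. Not., 2000 (2000) 467-494.

\bibitem{BGO} M. Bertola, T. Grava, G. Orsatti,
Integrable operators, $\bar\partial$-problems, KP and NLS hierarchy, Nonlinearity, 37 (2024) 085008.

\bibitem{Bertola} M. Bertola, The Malgrange form and Fredholm determinants, SIGMA, 13 (2017) 046.

\bibitem{IK} B. Ivarsson, F. Kutzschebauch,
Holomorphic factorization of mappings into $\mathrm{SL}_n(\mb C)$, Ann. Math., 175 (2012) 45-69.

\bibitem{Suslin} A.A. Suslin,
On the structure of the special linear group over polynomial rings, Math. USSR Izv., 11 (1977) 221-238.

\bibitem{MW} L.J. Mason, N.M.J. Woodhouse,
Integrability, Self-Duality, and Twistor Theory, Oxford University Press, Oxford, 1996.

\bibitem{Yang} C.N. Yang,
Condition of self-duality for SU(2) gauge fields on Euclidean four-dimensional space,
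Phys. Rev. Lett., 38 (1977) 1377-1379.

\bibitem{Zhou} X. Zhou,
The Riemann-Hilbert problem and inverse scattering, SIAM J. Math. Anal., 20 (1989) 966-986.

\bibitem{Grauert} H. Grauert,
Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen, Math. Ann., 135 (1958) 263-273.

\bibitem{BG} Yu.A. Brudnyi, M.I. Ganzburg,
On an extremal problem for polynomials in $n$ variables, Math. USSR Izv., 7 (1973) 345-356.

\bibitem{Uhl} K.K. Uhlenbeck,
Removable singularities in Yang-Mills fields, Commun. Math. Phys., 83 (1982) 11-29.

\bibitem{GAGA} J.-P. Serre,
G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique, Ann. Inst. Fourier, 6 (1956) 1-42.

\bibitem{Lam} T.Y. Lam, Serre's Problem on Projective Modules, Springer, Berlin, 2006.

\bibitem{Cohn} P.M. Cohn,
On the structure of the $\mathrm{GL}_2$ of a ring, Publ. Math. IH\'ES, 30 (1966) 5-53.

\end{thebibliography}
}
\end{document}
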